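\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\one}{\mathbf{1}}

\title{Lower Bounds for Effective Resistances without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cai, Chen and Peng proved that, in the adjacency list model, a $1.01$-approximation of the effective resistance of an adjacent pair $s,t$ requires $\Omega(n)$ queries, even if all other vertices have degree at most $3$. Their proof relies on Ramanujan graphs and on a perturbation bound for Laplacian eigenvalues. We give short proofs from first principles, in which the algorithm has to find one added edge.
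\begin{enumerate}
    \item Two stars prove the theorem as stated, with degree $2$ in place of $3$ and any ratio below $4/3$ in place of $1.01$.
    \item Two de Bruijn graphs prove it with \emph{all} degrees at most $3$, including those of $s$ and $t$. The only estimate needed is the sum of a geometric series.
\end{enumerate}
Blowing up the second construction also recovers their trade-off between degree, approximation ratio and number of queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

The effective resistance $R_G(s,t)$ is the voltage needed to drive a unit current from $s$ to $t$ when each edge of a graph $G$ is a unit resistor. Its values on \emph{adjacent} pairs are of particular use, for instance as sampling probabilities in spectral sparsification \cite{SS11}. On expanders it can be approximated by local algorithms, which read only a small part of the graph \cite{AKP19,PLYG21,LS23}.

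Cai, Chen and Peng \cite[Theorem 1.1]{CCP23} showed that this fails on general graphs. For infinitely many $n$, a local algorithm that $1.01$-approximates $R_G(s,t)$ with probability $0.6$ must make $\Omega(n)$ queries, even when $s,t$ are adjacent and every other vertex has degree at most $3$. Here, as in their paper, a \emph{$C$-approximation} of $R$ is a number in $[R/C,R]$, and $s,t$ are always adjacent.

Their proof joins two cubic Ramanujan graphs by the edge $(s,t)$, deletes a random edge from each, and reconnects the four endpoints across the two sides. It must then show that both sides still expand. For this it counts the edges of small resistance and proves an eigenvalue bound for the deletion of such an edge. In this paper we remove all of these ingredients.

\vspace{.1in}
\noindent\textbf{Lower bounds for small degree.} Our main result contains their theorem and also bounds the degrees of $s$ and $t$, which are $4$ in their construction.

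\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $n=6\cdot 2^k$ with $k\ge1$. Any local algorithm that $1.01$-approximates $R_G(s,t)$ with probability $0.6$ needs at least $(n-6)/30$ queries, even on connected $n$-vertex graphs in which every vertex has degree at most $3$.
\end{restatable}

The statement in \cite{CCP23} places no bound on the degrees of $s$ and $t$. If we use this freedom, the proof takes only a few lines.

\begin{theorem}\label{thm:star}
Let $n\ge4$ be even and $1\le C<4/3$. Any local algorithm that $C$-approximates $R_G(s,t)$ with probability $0.6$ needs at least $(n-2)/10$ queries, even on connected $n$-vertex graphs in which every vertex other than $s,t$ has degree at most $2$.
\end{theorem}

Either theorem implies \cite[Theorem 1.1]{CCP23}. Theorem~\ref{thm:star} is the quickest route to that statement, while Theorem~\ref{thm:main} shows that the simplification does not depend on high degrees at $s$ and $t$. There is no conflict with the degree-$2$ algorithm of \cite[Theorem C.1]{CCP23}, whose running time grows with the degrees of $s$ and $t$.

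\vspace{.1in}
\noindent\textbf{Large approximation ratios.} The method also gives the second lower bound of Cai, Chen and Peng \cite[Theorem 1.2]{CCP23}.

\begin{theorem}\label{thm:large}
Let $n=6\cdot 2^K$ with $K\ge1$, let $3\le d\le n$, and let $\ell\ge1$. Any local algorithm with approximation ratio $1+\min\{d,\ell\}/2400$ and success probability $0.6$ needs $\Omega(nd/\ell)$ queries, even on connected $n$-vertex graphs of degree at most $d$.
\end{theorem}

\noindent\textbf{Flows in place of eigenvalues.} Two observations lead to Theorem~\ref{thm:main}. First, if many vertices have degree $2$, we can add an edge without deleting any, so there is no perturbation to control. Second, expansion is more than the argument needs. It is enough to send a unit flow of bounded energy from $s$ to the new edge, and a walk that shifts random bits into a string provides such a flow.

\begin{restatable}{lemma}{flowlemma}\label{lem:flow}
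For every $k\ge1$ there is a connected simple graph $H$ with $3\cdot2^k$ vertices and maximum degree $3$, and a set $U$ of $2^k$ vertices of degree $2$, such that any two vertices of $U$ are joined by a unit flow of energy at most $48$.
\end{restatable}

\subsection{Related Work}

The closest work is \cite{CCP23}. From it we keep the plan of joining two copies of a graph by the bridge $(s,t)$ and hiding a second connection between them. The edge switch in Appendix~\ref{sec:large} is also theirs. Yang, Lin, Li, Liao and Wang \cite{YLLLW26} reuse the Ramanujan construction to obtain a lower bound in terms of the condition number. Yang, Li, Liao and Wang \cite{YLLW25} prove an $\Omega(1/\epsilon)$ bound for relative error $\epsilon$ on expanders, using the sensitivity of parallel resistors. Cui, Wei and Yang \cite[Section 7.2]{CWY26} prove a lower bound for additive error on graphs with a given spectral gap and given degrees at $s$ and $t$. The two-star example is close in spirit to the parallel resistors of \cite{YLLW25}, and we claim no priority for so simple an instance. For bounded degree, we know of no earlier proof that avoids expanders.

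Our tools are classical. Lemma~\ref{lem:electric} consists of standard facts about electrical networks, and building a flow by averaging random paths is a standard method; see \cite[Chapter 2]{LP16}. Lemma~\ref{lem:query} is Nisan's block sensitivity argument \cite{Nis91}. The graph $H$ is the de Bruijn graph \cite{dB46} with each vertex stretched into a path, and it is folklore that the shift walk is exactly uniform after $k$ steps. Bounded resistance in other sparse graphs, such as expanders and three-dimensional meshes, goes back at least to \cite{CRRST89}. We prove everything we use.

\vspace{.1in}
\noindent\textbf{Organization.} Section~\ref{sec:prelim} gives the model and two standard lemmas. Section~\ref{sec:flow} proves Lemma~\ref{lem:flow}, and Section~\ref{sec:deg3} proves Theorems~\ref{thm:star} and~\ref{thm:main}. Theorem~\ref{thm:large} is proved in Appendix~\ref{sec:large}.

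\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Basic definitions about effective resistances.} Graphs are simple and unweighted. Orient the edges of $G$ arbitrarily, and let $B$ be the matrix with a row $\one_u-\one_v$ for each edge $u\to v$. The Laplacian is $L=B^\top B$, and $R_G(s,t)=(\one_s-\one_t)^\top L^\dagger(\one_s-\one_t)$. A \emph{unit flow} from $x$ to $y$ is a vector $f\in\mathbb{R}^{E(G)}$ with $B^\top f=\one_x-\one_y$. Its \emph{energy} is $\|f\|^2$, where $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:electric}
Let $(s,t)$ be an edge of $G$.
\begin{enumerate}
    \item If $(s,t)$ is a bridge, then $R_G(s,t)=1$.
    \item If a unit flow from $s$ to $t$ avoids $(s,t)$ and has energy at most $r$, then $R_G(s,t)\le r/(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bridge, the indicator $\phi$ of the side containing $s$ has $L\phi=\one_s-\one_t$, so $R_G(s,t)=\phi^\top L\phi=1$. For the second part, scale the given flow by $1/(r+1)$ and send the remaining $r/(r+1)$ along $(s,t)$. This is a unit flow $g$ of energy at most $(r+r^2)/(r+1)^2=r/(r+1)$. Since $BL^\dagger B^\top$ is an orthogonal projection, $R_G(s,t)=g^\top BL^\dagger B^\top g\le\|g\|^2$.
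\end{proof}

\noindent\textbf{Basic definitions about local algorithms.} In the adjacency list model, an algorithm is given $s$, $t$ and the vertex set. It may query the degree of a vertex, query the $i$-th neighbor of a vertex, or sample a uniformly random vertex.

\begin{lemma}\label{lem:query}
Let $G,G_1,\dots,G_M$ be graphs on the same vertex set with $R_G(s,t)>C\cdot R_{G_j}(s,t)$ for every $j$. Suppose that each degree or neighbor query is answered differently from $G$ by at most one $G_j$. Then an algorithm that $C$-approximates the $s$-$t$ resistance with probability $0.6$ on each of these graphs needs at least $M/5$ queries.
\end{lemma}

\begin{proof}
Suppose it makes at most $q$ queries. Once its coins and vertex samples are fixed, its run on $G_j$ equals its run on $G$ for all but at most $q$ indices $j$. So for uniformly random $j$ the two outputs differ with probability at most $q/M$. The output is at least $R_G(s,t)/C$ with probability at least $0.6$ on $G$, and with probability at most $0.4$ on each $G_j$. Hence $q/M\ge0.2$.
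\end{proof}

\section{Flows in de Bruijn Graphs}\label{sec:flow}

\flowlemma*

\begin{proof}
Let $U=\{0,1\}^k$. For each $y\in U$ take three vertices $y^-,y,y^+$ and the oriented edges
\[
y^-\to y,\qquad y\to y^+,\qquad y^+\to z^-\quad\text{for both strings } z=y_2\cdots y_k0 \text{ and } z=y_2\cdots y_k1 .
\]
This defines $H$ (Figure~\ref{fig:round}). It is simple and connected, each $y\in U$ has degree $2$, and each $y^\pm$ has degree $3$.

Start at $x\in U$ and follow uniformly random outgoing edges for $k$ rounds of three steps each. A round $y\to y^+\to z^-\to z$ drops the first bit of the current string and appends a random bit. So after $i\le k$ rounds the walk is uniform on a set of $2^i$ strings, and it ends with the uniform distribution $\mu$ on $U$, whatever $x$ is.

Let $f_{x,i}(e)$ be the probability that round $i$ uses the edge $e$, and let $f_x=\sum_{i=1}^k f_{x,i}$. Summing the rows of $B$ along the walk and taking expectations gives $B^\top f_x=\one_x-\mu$. The three edges of round $i$ are uniform on three disjoint sets, of sizes $2^{i-1}$, $2^i$ and $2^i$. Therefore $\|f_{x,i}\|^2=2^{1-i}+2^{-i}+2^{-i}=4\cdot2^{-i}$, and the triangle inequality gives
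\[
\|f_x\|\le\sum_{i\ge1}2\cdot2^{-i/2}=2+2\sqrt2<\sqrt{24}.
\]
For $x,w\in U$, the difference $f_x-f_w$ is a unit flow from $x$ to $w$. Both $f_x$ and $f_w$ are nonnegative, so $\|f_x-f_w\|^2\le\|f_x\|^2+\|f_w\|^2\le48$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, v/.style={circle,draw,inner sep=0pt,minimum size=8mm}]
  \node[v,fill=black!12] (y) at (0,0) {$y$};
  \node[v] (yp) at (2,0) {$y^+$};
  \node[v] (am) at (4,0.7) {$z^-$};
  \node[v] (bm) at (4,-0.7) {$\tilde z^-$};
  \node[v,fill=black!12] (a) at (6,0.7) {$z$};
  \node[v,fill=black!12] (b) at (6,-0.7) {$\tilde z$};
  \draw[->] (y)--(yp);
  \draw[->] (yp)--(am);
  \draw[->] (yp)--(bm);
  \draw[->] (am)--(a);
  \draw[->] (bm)--(b);
\end{tikzpicture}
\caption{One round from $y$, where $z=y_2\cdots y_k0$ and $\tilde z=y_2\cdots y_k1$. Shaded vertices lie in $U$.}\label{fig:round}
\end{figure}

\section{Lower Bound for Degree 3}\label{sec:deg3}

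Both proofs start from two copies of a graph joined by a bridge, and add one edge between a vertex $u$ and its copy $u'$. The new edge is appended to the adjacency lists of $u$ and $u'$, so only a query at one of these two vertices can detect it. We begin with stars, for which Lemma~\ref{lem:flow} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $G$ consist of two stars with $n/2-1$ leaves each, whose centers $s$ and $t$ are joined by an edge. For a leaf $u$ at $s$, let $G_u$ be $G$ with the edge $(u,u')$ added. By Lemma~\ref{lem:electric}, $R_G(s,t)=1$, while the path $s,u,u',t$ gives $R_{G_u}(s,t)\le3/4$. Now apply Lemma~\ref{lem:query} with $M=n/2-1$.
\end{proof}

To bound the degrees of $s$ and $t$ as well, we replace the star by $H$.

\mainthm*

\begin{proof}
Take $H$ and $U$ from Lemma~\ref{lem:flow}, fix $s\in U$, and let $t=s'$ be its copy in a disjoint copy $H'$ of $H$. Let $G$ consist of $H$, $H'$ and the edge $(s,t)$. For $u\in U\setminus\{s\}$, let $G_u$ be $G$ with the edge $(u,u')$ added. All these graphs are connected and have $n$ vertices and maximum degree $3$.

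In $G_u$, send a unit flow from $s$ to $u$ inside $H$, then across $(u,u')$, then from $u'$ to $t$ inside $H'$. By Lemma~\ref{lem:flow} this can be done with energy at most $48+1+48=97$. So Lemma~\ref{lem:electric} gives
\[
1.01\cdot R_{G_u}(s,t)\le1.01\cdot\frac{97}{98}<1=R_G(s,t).
\]
Each query detects at most one $G_u$, so Lemma~\ref{lem:query} applies with $M=2^k-1=n/6-1$.
\end{proof}

\appendix

\section{Lower Bounds for Large Approximation Ratio}\label{sec:large}

To obtain Theorem~\ref{thm:large} we blow up $H$, which lowers the energy of its flows. An added edge could be found with $n$ degree queries, so here we use the degree-preserving switch of \cite{CCP23}. We switch only edges that carry no flow.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $d<24$, the ratio is below $1.01$, and Theorem~\ref{thm:main} gives a bound of $n/60=\Omega(nd/\ell)$. So let $d\ge24$, and let $b$ be the power of two with $d/24<b\le d/12$. Then $b\ge2$, and $n/(6b)=2^k$ for some integer $k\ge1$.

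Take $H$ for this $k$. Replace each vertex by a \emph{cloud} of $b$ vertices, and each oriented edge by all $b^2$ oriented edges between the corresponding clouds. Call the $n/6$ vertices in the clouds of $U$ \emph{central}.

\begin{claim}\label{clm:blowup}
In this blow-up, any two central vertices are joined by a unit flow of energy at most $48/b$.
\end{claim}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:flow} in the blow-up. The clouds visited follow the walk in $H$, and each step lands on an independent uniform vertex of its cloud. So the walk ends uniformly on the central vertices. The edge used at each step is uniform on a set at least $b$ times as large as before: $b$ times for the first step, and $b^2$ times afterwards. Hence every $\|f_{x,i}\|^2$ falls by a factor of at least $b$, and so does the final bound.
\end{proof}

Add a clique of \emph{spare} edges on each central cloud, which makes $n(b-1)/12\ge nb/24$ spare edges. Let $G$ consist of two copies of the resulting graph and the edge $(s,t)$, where $s$ is central and $t=s'$. Then $G$ is connected, has $n$ vertices and maximum degree at most $3b\le d$, and has $R_G(s,t)=1$.

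Put $h=\min\{\lfloor\ell\rfloor,b\}$, so that $h\ge\min\{d,\ell\}/24$. Choose disjoint sets $F_1,\dots,F_M$ of $h$ spare edges each in the first copy, where
\[
M=\Big\lfloor\frac{nb}{24h}\Big\rfloor\ge\frac{nb}{48h}.
\]
The inequality holds because $h\le b$ and $n\ge24$. To form $G_j$, for every $(u,v)\in F_j$ replace $(u,v)$ and $(u',v')$ by $(u,v')$ and $(u',v)$, in the same positions of the adjacency lists. The graph stays simple and connected, and no degree changes. A neighbor query reads a single edge, so it detects at most one $G_j$.

For each of the $h$ edges $(u,v)\in F_j$, send a unit flow from $s$ to $u$, across $(u,v')$, and from $v'$ to $t$, using Claim~\ref{clm:blowup} in each copy. These flows use no spare edges, so they are flows in $G_j$. By convexity their average has energy at most $48/b$ in each copy, and its energy on the crossing edges is $1/h$. The total is at most $96/b+1/h\le97/h$. By Lemma~\ref{lem:electric},
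\[
\frac{R_G(s,t)}{R_{G_j}(s,t)}\ge1+\frac{h}{97}>1+\frac{\min\{d,\ell\}}{2400}.
\]
By Lemma~\ref{lem:query}, the algorithm needs at least $M/5\ge nb/(240h)\ge nd/(5760\,\ell)$ queries.
\end{proof}

\end{document}
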